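\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,algorithm}
\usepackage[noend]{algorithmic}
\usepackage[round]{natbib}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\OPT}{\overline{V}}

\title{Tight Approximation Ratios\\ for Revenue Management with Consecutive Stays}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study network revenue management in which each request asks for consecutive slots of one resource, such as a train seat or a hotel room, and we compare polynomial-time policies with the optimal online policy. When each period has a fixed request type, the best known approximation ratios are $1-1/e$ in the accept-or-reject scenario and $1/2$ when customers choose by the basic attraction model (BAM). We prove that both ratios are optimal: it is NP-hard to exceed either by a constant. The previous hardness threshold was $0.95$. For general choice models, we rule out every constant ratio, even when the static assortment problem is easy. When request types are random, we give a policy that raises the guarantee from $0.399$ to $0.468$ in the accept-or-reject scenario and from $0.171$ to $0.439$ in the BAM-based scenario. If the arrival probability in each period is at most $1/3$, its ratio in the BAM-based scenario is the optimal $1/2$.
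\end{abstract}

\section{Introduction}
In network revenue management, a seller allocates limited capacity to requests that arrive over time and that may each consume several units. We consider the case in which those units are consecutive slots of a single resource. A railway, for example, must give a passenger one seat for all legs of her trip, and it decides which seat that is \citep{zhu}. A boutique hotel must give a guest one room for all nights of her stay, but it can only display rooms and let her choose \citep{rstb}. In both cases, a short booking can block a long one that is requested later.

\subsubsection*{Our Model.}
We use the model of \citet{hw}. There are $M$ resources with $N$ slots each, and at most one request arrives in each of $T$ independent periods. The request type of a period is fixed under \emph{Bernoulli arrivals} and random under \emph{general arrivals}. In the \emph{accept-or-reject scenario}, the seller assigns a resource. In the \emph{BAM-based scenario}, the seller offers an assortment. The benchmark is the optimal online policy with unlimited computation.

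\subsubsection*{Theoretical Results.}
\citet{hw} gave the first constant ratios for these four settings and proved that a ratio above $0.95$ is NP-hard. \citet{zlh} then improved the BAM-based ratio under Bernoulli arrivals from $0.271$ to $1/2$. The ratios $1-1/e$ and $1/2$ were known to be tight for the particular policies that attain them. Whether other policies could do better was open. Table~\ref{tbl} summarizes our results.

\begin{table}[ht]
\centering\small
\caption{Approximation Ratios against the Online Optimum}\label{tbl}
\begin{tabular}{lcccc}
\toprule
&\multicolumn{2}{c}{Accept-or-reject scenario}&\multicolumn{2}{c}{BAM-based scenario}\\
\cmidrule(lr){2-3}\cmidrule(lr){4-5}
&Bernoulli&General&Bernoulli&General\\
\midrule
Previous guarantee&$1-1/e$&$0.399$&$1/2$&$0.171$\\
Previous hardness&\multicolumn{2}{c}{$0.95$}&\multicolumn{2}{c}{$0.95$}\\
\midrule
New guarantee&--&$0.468$ (Thm.~\ref{thm:argen})&--&$0.439$ (Thm.~\ref{thm:bamgen})\\
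&&$\to1-1/e$ as $\lambda\to0$&&$1/2$ if $\lambda\le1/3$\\
New hardness&\multicolumn{2}{c}{$1-1/e$ (Thm.~\ref{thm:ar})}&\multicolumn{2}{c}{$1/2$ (Thm.~\ref{thm:bam})}\\
\bottomrule
\end{tabular}

\smallskip
\parbox{.95\textwidth}{\footnotesize\textit{Note.} Here $\lambda$ is the largest probability that a period has an arrival. The previous $1/2$ is from \citet{zlh}, and the other previous entries are from \citet{hw}. Inserting the static bound of the former paper into the analysis of the latter would raise $0.171$ to $(1-1/e)/2\approx0.316$.}
\end{table}

First, we settle both scenarios under Bernoulli arrivals. Unless $\mathrm{NP}\subseteq\mathrm{BPP}$, the best ratio of a polynomial-time policy is exactly $1-1/e$ in the accept-or-reject scenario and exactly $1/2$ in the BAM-based scenario. \citet{hw} also ask whether a constant ratio is possible for general choice models. Theorem~\ref{thm:choice} shows that it is not.

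Second, we improve both guarantees under general arrivals. In the BAM-based scenario with $\lambda\le1/3$, random request types cause no loss at all. This range contains the usual discretization of a Poisson stream into short periods. For unrestricted general arrivals, our upper and lower bounds do not meet.

\subsubsection*{Technical Contributions.}
\paragraph{Forcing commitment.}
We use nested intervals that are requested from shortest to longest, in the spirit of the bound of \citet{iw} against the offline optimum. A resource exposed to many short requests is almost certain to be blocked for the long ones. Every online policy must therefore commit each resource to one class of requests before it learns which requests arrive. This lets us embed hard allocation problems. For the accept-or-reject scenario, we embed the coverage construction of \citet{feige} in the welfare form of \citet{klmm}.

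\paragraph{Using many scales.}
The factor $1/2$ is tight for a single logit customer facing random availability \citep{ghpz,eh,zlh}. The difficulty is to turn this into a bound on all policies, because a policy can coordinate resources by committing them to the same interval lengths. We let different resources commit at different scales of length. A martingale argument, of the kind used in regularity lemmas, shows that coordination is useless at most scales.

\paragraph{Choosing sales and updates jointly.}
For general arrivals, we keep the independent virtual resource statuses of \citet{hw}. Their policy selects assortments and then attenuates them, so two losses multiply. Ours optimizes in each period over all sales probabilities that are compatible with independent updates. The analysis shows that a resource that is hard to couple is also good at displacing its competitors, so the two effects offset each other.

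\subsubsection*{Organization.}
Section~\ref{sec:lit} reviews related work, and Section~\ref{sec:model} states the model. Section~\ref{sec:warm} introduces nested instances. Sections~\ref{sec:ar} and~\ref{sec:bam} prove the hardness results, and Section~\ref{sec:gen} treats general arrivals.

\section{Literature Review}\label{sec:lit}
Three lines of work are close to ours.

\subsubsection*{Network Revenue Management.}
For stays of length at most $L$ under general choice models, \citet{rstb} obtain a ratio of $\Omega(1/L)$, and the approach of \citet{szz} gives $\Omega(1/\log L)$. Theorem~\ref{thm:choice} shows that some dependence on $L$ is necessary. \citet{zlh} allow multiple copies and Markov chain choice under Bernoulli arrivals. They couple purchases with virtual updates by decomposing a point of a coverage polymatroid into priority rules. Our coupling is the version of theirs with several request types. It is also an instance of the theory of reduced-form auctions \citep{border,afhhm}.

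\subsubsection*{Interval Scheduling.}
The offline accept-or-reject problem has a $(1-1/e)$-approximation \citep{bcfn}, and the $0.95$ bound of \citet{hw} already holds offline. Our Theorem~\ref{thm:ar} relies on random arrivals and says nothing about the offline problem. The bound of \citet{iw} rules out constant ratios against the offline optimum. It is information-theoretic, so it does not apply to our benchmark.

\subsubsection*{Online Bipartite Matching.}
The accept-or-reject scenario with $L=1$ is online stochastic matching. Its approximability against the online optimum was first studied by \citet{ppsw}. The proposal and discarding techniques come from \citet{bdm} and \citet{bdpsw}, and the latter paper achieves $0.678$. Theorem~\ref{thm:ar} thus shows that consecutive stays are strictly harder to approximate than matching.

\section{Model}\label{sec:model}
Write $[n]=\{1,\dots,n\}$. Each resource $j\in[M]$ starts with all slots in $[N]$ available. In period $t\in[T]$, a request of type $k\in[K_t]$ arrives with probability $p_t^k>0$, and no request arrives with the remaining probability. Periods are independent. A request of type $k$ asks for an interval $I_t^k$ and pays $w_{tj}^k\ge0$ if resource $j$ serves it. The interval is then no longer available on $j$. All data are known rational numbers. Bernoulli arrivals are the case $K_t=1$, in which we drop the index $k$. We put $\lambda=\max_t\sum_kp_t^k\le1$.

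\subsection{Accept-or-Reject Scenario}
After seeing the type, the seller rejects the request or assigns a resource on which the interval is available. Let $V^\pi$ be the expected revenue of an online policy $\pi$, and let $\OPT=\max_\pi V^\pi$.

\begin{definition}[Approximation and Hardness]
A polynomial-time, possibly randomized, policy $\pi$ is an \emph{$\alpha$-approximation} if $V^\pi\ge\alpha\OPT$ on every instance. A scenario is \emph{NP-hard to approximate within $\alpha$} if, for some constant $c>0$, it is NP-hard to distinguish $\OPT\ge c$ from $\OPT\le\alpha c$.
\end{definition}

In all our reductions, the realized revenue is bounded by a polynomial in the input size. A policy with a constant ratio above $\alpha$ could therefore be simulated to distinguish the two cases, which would give $\mathrm{NP}\subseteq\mathrm{BPP}$.

\subsection{BAM-Based Scenario}
A type also specifies attractiveness values $v_{tj}^k\ge0$ for $j\in\{0\}\cup[M]$. The seller offers a set $S$ of resources on which $I_t^k$ is available. The customer buys $j\in S$ with probability $v_{tj}^k/(v_{t0}^k+\sum_{i\in S}v_{ti}^k)$, where $0/0=0$.

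\section{Warm-up: Commitment in Nested Instances}\label{sec:warm}
All our reductions use Bernoulli arrivals of the following form.

\begin{definition}[Nested Instance]
Fix integers $0\le\ell_1<\dots<\ell_n$, a perfect square $B\ge4$, a probability $p>0$, and a finite set $\mathcal E$ of \emph{tags} with a distribution $\nu$ of full support. Let $N=B^{\ell_n}$. For each \emph{level} $g\in[n]$, partition $[N]$ into intervals of length $B^{\ell_g}$, called the level-$g$ \emph{blocks}. There is one period $(g,I,e)$ for each level $g$, level-$g$ block $I$, and tag $e$, and the periods are ordered by increasing level. The request of period $(g,I,e)$ arrives with probability $p$ and asks for $I$. Its rewards are quoted in \emph{units} of $\nu(e)|I|/(pnN)$.
\end{definition}

We may assume that a policy fixes its \emph{plan} for a period, that is, a resource or an assortment, before it sees whether the request arrives. Let $\omega$ be a uniformly random slot, independent of the run, and let $I_g$ be the level-$g$ block containing $\omega$. Let $R_g(e)$ be the expected revenue, in units and given an arrival, of the plan for period $(g,I_g,e)$. By the choice of units,
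\begin{equation}\label{eq:value}
V^\pi=\E\Big[\frac1n\sum_{g\in[n]}\sum_{e\in\mathcal E}\nu(e)R_g(e)\Big].
\end{equation}

\begin{lemma}[Commitment]\label{lem:commit}
Fix a policy and a resource $j$. Suppose that some periods are designated as \emph{attempts} on $j$, based on the history and the plan, and that each attempt sells $j$ with conditional probability at least $\beta>0$. Let $E_g$ be the event that some period $(g,I_g,e)$ is an attempt on $j$. Then, for $g<g'$,
\[
\Pr[E_g\cap E_{g'}]\le\frac1{\beta B^{\ell_{g'}-\ell_g}}.
\]
\end{lemma}

\begin{proof}
Fix a level-$g'$ block $I$, and consider the attempts on $j$ for level-$g$ blocks inside $I$. Let $Z$ count them up to and including the first one that sells $j$. The probability that one of them sells $j$ is at least $\beta\E Z$, so $\E Z\le1/\beta$. An attempt for $I$ requires all of $I$ to be available on $j$. In that case there was no such sale, and $Z$ counts all these attempts. Since $I$ contains $B^{\ell_{g'}-\ell_g}$ level-$g$ blocks, the fraction of slots $\omega\in I$ for which both events occur is at most $Z/B^{\ell_{g'}-\ell_g}$. Take expectations and average over $I$.
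\end{proof}

In each reduction, $n$ and $\ell_1,\dots,\ell_n$ depend only on the desired accuracy. We write $o(1)$ for a term of size at most $Q/\sqrt B$, where $Q$ is polynomial in the size of the source instance and does not depend on $B$. A polynomially large $B$ makes these terms smaller than any given constant, and the nested instance then has polynomial size.

\section{Accept-or-Reject Scenario}\label{sec:ar}
In this section, we show that the $(1-1/e)$-approximation of \citet{hw} is optimal.

\begin{theorem}\label{thm:ar}
For every $\epsilon>0$, the accept-or-reject scenario under Bernoulli arrivals is NP-hard to approximate within $1-1/e+\epsilon$.
\end{theorem}

We reduce from label cover. An instance is a bipartite graph on $U\cup Y$, in which all vertices of $U$ have the same degree, with a map $f_{uy}:\Z_q\to[q']$ for each edge $uy$. A labeling $\chi$ satisfies the edge if $f_{uy}(\chi(y))=\chi(u)$.

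\begin{lemma}[\citealp{almss,raz}]\label{lem:lc}
For every $\delta>0$, there are $q$ and $q'$ for which it is NP-hard to distinguish instances where some labeling satisfies all edges (YES) from instances where no labeling satisfies more than a $\delta$ fraction (NO).
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:ar}]
Fix integers $m\ge2$ and $\Lambda$ and a number $\delta>0$, to be chosen at the end.

\emph{Construction of the instance.}
Take $n=q$ levels with $\ell_g=g$, and let $p=B^{-1/2}$. The resources are the pairs $(y,b)\in Y\times\Z_q$. A tag is a tuple $(u,y_1,\dots,y_m,z)$, where $u\in U$, the $y_i$ are neighbors of $u$ with repetition allowed, and $z$ is a map from $[q']$ to $[m]$. The distribution $\nu$ is uniform. Resource $(y,b)$ \emph{covers} this tag at level $g$ if, for some $i$,
\[
y=y_i\quad\text{and}\quad z\big(f_{uy}(b-g)\big)=i.
\]
A request pays one unit on resources that cover its tag at its level, and nothing on the others.

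\emph{YES case.}
Let $\chi$ satisfy all edges. For the tag above at level $g$, put $i=z(\chi(u))$ and plan to assign $(y_i,\chi(y_i)+g)$ if it is available. This resource covers the tag. Each resource is used at only one level, so it is available unless an earlier request for the same block has arrived. That event has probability at most $p|\mathcal E|$. By \eqref{eq:value}, $\OPT\ge1-o(1)$.

\emph{NO case.}
Fix any policy. A period is an attempt on $j$ if its plan is to assign $j$, so $\beta=p$. Let $P_g$ be the set of resources attempted for the block $I_g$. By Lemma~\ref{lem:commit}, the sets $P_1,\dots,P_q$ are pairwise disjoint except with probability $Mq^2/\sqrt B=o(1)$. By \eqref{eq:value}, it suffices to bound, for fixed disjoint sets, the probability that $P_g$ covers a random tag at a uniformly random level $g$.

Define lists $\mathcal L_g(y)=\{b-g:(y,b)\in P_g\}$. Disjointness gives $\sum_g|\mathcal L_g(y)|\le q$ for each $y$. Hence $X=\sum_i|\mathcal L_g(y_i)|$ satisfies $\E X\le m$. Say that $i\ne i'$ \emph{collide} if $f_{uy_i}(\mathcal L_g(y_i))$ and $f_{uy_{i'}}(\mathcal L_g(y_{i'}))$ intersect. If there is no collision, the tag is uncovered exactly when each of at most $X$ distinct coordinates of $z$ avoids one value. Over the choice of $z$, this has probability at least $(1-1/m)^X$.

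To bound collisions, fix $g$ and form a random labeling. Give each $y$ a uniform element of $\mathcal L_g(y)$. For each $u$, choose a uniform neighbor $y'$ and a fresh uniform element of $\mathcal L_g(y')$, and give $u$ its image under $f_{uy'}$. Use an arbitrary label when a list is empty. For any $i\ne i'$, the expected fraction of satisfied edges is at least $\Lambda^{-2}\Pr[i,i'\text{ collide and }X\le\Lambda\mid g]$. This fraction is at most $\delta$. Therefore,
\begin{align*}
\Pr[\text{the tag is uncovered}]&\ge\E(1-1/m)^X-(1-1/m)^\Lambda-m^2\Lambda^2\delta\\
&\ge(1-1/m)^m-(1-1/m)^\Lambda-m^2\Lambda^2\delta,
\end{align*}
where the second line uses Jensen's inequality. Choose $m$ large, then $\Lambda$ large, and then $\delta$ small. The last expression is then arbitrarily close to $1/e$. Thus $\OPT\le1-1/e+\epsilon/2+o(1)$, and the theorem follows.
\end{proof}

\section{BAM-Based Scenario}\label{sec:bam}
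In this section, we show that the ratio $1/2$ of \citet{zlh} is optimal, even if every request arrives with certainty.

\begin{theorem}\label{thm:bam}
Fix $\epsilon>0$ and a rational $p\in(0,1]$. The BAM-based scenario under Bernoulli arrivals is NP-hard to approximate within $1/2+\epsilon$, even when $p_t=p$ and $v_{t0}=1$ for all $t$.
\end{theorem}

\subsubsection*{Source Problem.}
Let $q\ge5$ be a prime. An instance has variables with values in $\Z_q$ and a set $\mathcal C$ of constraints, with rational weights $\mu(c)>0$ that sum to one. A constraint consists of $q$ distinct variables $(y_i)_{i\in\Z_q}$ and shifts $(b_i)_{i\in\Z_q}$. An assignment $\chi$ satisfies it if $i\mapsto\chi(y_i)-b_i$ is an affine function on $\Z_q$. Every variable occurs in some constraint.

\citet{chan} proves that, for a predicate given by a balanced pairwise independent subgroup, it is NP-hard to distinguish almost satisfiable instances from instances where no assignment beats a random one by a given positive constant. His instances are multipartite, so the variables of a constraint are distinct. The affine functions form such a subgroup of $\Z_q^q$, of size $q^2$. We use this special case.

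\begin{lemma}[\citealp{chan}]\label{lem:chan}
It is NP-hard to distinguish instances where some assignment satisfies weight at least $1-1/q$ (YES) from instances where every assignment satisfies weight at most $2q^{2-q}$ (NO).
\end{lemma}

A \emph{literal} is a pair $e=(y,b)$ of a variable and a value. Let $\mathcal E$ be the set of literals. Constraint $c$ has $r=q^2$ satisfying assignments $A_{c1},\dots,A_{cr}$, each viewed as a set of $q$ literals. Let $\nu$ be the law of a uniform literal of $A_{ci}$, where $c\sim\mu$ and $i$ is uniform. Equivalently, $\nu(y,b)=q^{-2}\sum_{c\ni y}\mu(c)$. For a function $x$ on $\mathcal E$, let $x[A]$ be its average over $A$. In the NO case, no set of literals contains much more than its share of a satisfying assignment of a typical constraint:

\begin{lemma}\label{lem:share}
Let $\epsilon_q=\sqrt{\ln(2q^2)/(2q)}$. In the NO case, every $x:\mathcal E\to[0,1]$ satisfies
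\[
\E_{c\sim\mu}\max_{i\in[r]}x[A_{ci}]\le\E_\nu x+\epsilon_q.
\]
\end{lemma}

\begin{proof}
Let $\bar x_y$ be the average of $x(y,\cdot)$, and let $\Delta_c=\max_ix[A_{ci}]-\frac1q\sum_{y\in c}\bar x_y$. We must show that $\E\Delta_c\le\epsilon_q$. Fix $\theta>0$, and independently give each variable $y$ the value $b$ with probability proportional to $\exp(\theta x(y,b))$. By Hoeffding's lemma, the normalizing sum is at most $q\exp(\theta\bar x_y+\theta^2/8)$. Hence $c$ is satisfied with probability at least $q^{-q}\exp(q\theta\Delta_c-q\theta^2/8)$. Averaging over $c$ and using Jensen's inequality gives $q\theta\E\Delta_c-q\theta^2/8\le\ln(2q^2)$. Take $\theta=4\epsilon_q$.
\end{proof}

\subsubsection*{Construction of the Instance.}
Each customer will have a \emph{basic} resource that she almost surely buys if it is shown. She also has \emph{premium} resources, which earn revenue essentially only if the basic one is withheld. In the YES case, it suffices to withhold the basic resource from few customers. In the NO case, each unit of premium revenue costs nearly a unit of basic revenue.

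The tags are the literals, with distribution $\nu$. Fix an integer $D$, and take $n=r^D$ levels. Write $g-1=\sum_{d=1}^Dg_dr^{d-1}$ in base $r$, and set
\[
m_d=(2r)^{d-1},\qquad\ell_g=2\sum_{d=1}^Dg_dm_d.
\]
For $0\le d\le D$, a \emph{window of scale $d$} is a set of $r^d$ levels that share the digits $g_{d+1},\dots,g_D$. If $d\ge1$, the digit $g_d$ splits a window $W$ into $r$ \emph{children} $W_1,\dots,W_r$. We have $2(r-1)\sum_{d'<d}m_{d'}<m_d$. Hence $\ell_g$ is increasing in $g$, and levels $g,g'$ in a common window of scale $d\ge1$ satisfy
\begin{equation}\label{eq:sep}
|\ell_g-\ell_{g'}|<m_d\ \text{ if they lie in the same child},\qquad|\ell_g-\ell_{g'}|>m_d\ \text{ otherwise}.
\end{equation}
The outside option always has attractiveness $1$. There are two kinds of resources.
\begin{itemize}
\item[(i)] Each period has its own basic resource, with attractiveness $B$ and a reward of one unit.
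\item[(ii)] There is a premium resource $j=(c,W)$ for each constraint $c$ and each window $W$ of scale $d\in[D]$. It is \emph{relevant} to period $(g,I,e)$ if $g\in W_i$ and $e\in A_{ci}$ for some $i$. In such a period, its attractiveness is $B^{1/2-m_d}$ and its reward is $h_{je}B^{m_d-1/2}$ units, where $h_{je}=q\mu(c)/(D\nu(e))$.
\end{itemize}
All other attractiveness values and rewards are zero, and we ignore those resources in assortments.

In any period, the relevant premium resources have total attractiveness at most $D|\mathcal C|/\sqrt B=o(1)$, which we take to be at most $1$. They also satisfy $\sum_jh_{je}\le q^3$. Thus an assortment containing the basic resource earns $1\pm o(1)$ units. An assortment $S$ without it earns between $(1-o(1))\sum_{j\in S}h_{je}$ and $\sum_{j\in S}h_{je}$ units.

Given functions $x_g:\mathcal E\to[0,1]$, let $x_W$ be their average over $g\in W$. For $j=(c,W)$ and $i\in[r]$,
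\begin{equation}\label{eq:prem}
\frac1n\sum_{g\in W_i}\sum_{e\in A_{ci}}\nu(e)h_{je}x_g(e)=\frac{\mu(c)|W|}{nD}\,x_{W_i}[A_{ci}].
\end{equation}
The coefficients $\mu(c)|W|/(nD)$ form a probability distribution on the premium resources: draw $c\sim\mu$, a uniform scale $d\in[D]$, and a uniform window $W$ of that scale.

\subsubsection*{Analysis of the Reduction.}
\begin{proof}[Proof of Theorem~\ref{thm:bam}]
\emph{YES case.}
Let $\chi$ satisfy weight at least $1-1/q$. For a satisfied constraint $c$, let $A_{c,i(c)}$ be the restriction of $\chi$ to it. Consider a period $(g,I,e)$. If $e$ disagrees with $\chi$, offer the basic resource. These tags have mass $1-1/q$. Otherwise, offer every available $(c,W)$ such that $c$ is satisfied, $g\in W_{i(c)}$, and $e\in A_{c,i(c)}$.

A premium resource of scale $d$ is then offered only at levels of one child, and at most $q$ times per block. When it is wanted for a block $I$, \eqref{eq:sep} shows that it has been offered at most $q(1+B+\dots+B^{m_d-1})\le2qB^{m_d-1}$ times for blocks meeting $I$. Each offer sells it with probability at most $B^{1/2-m_d}$. It is therefore available with probability at least $1-2q/\sqrt B$. By \eqref{eq:value} and \eqref{eq:prem} with $x_g\equiv1$, the premium resources earn at least $1-1/q-o(1)$. Hence $\OPT\ge2-2/q-o(1)$.

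\emph{NO case.}
Fix any policy. Let $x_g(e)=1$ if the plan for $(g,I_g,e)$ omits the basic resource, and let $x_g(e)=0$ otherwise. Put $\bar x=\frac1n\sum_g\E_\nu x_g$. The plans that contain the basic resource contribute at most $1-\bar x+o(1)$ to the sum in \eqref{eq:value}.

A period is an attempt on a relevant premium resource $j=(c,W)$ if its plan contains $j$ and omits the basic resource. If $W$ has scale $d$, we may take $\beta=pB^{1/2-m_d}/2$. There are at most $n|\mathcal C|$ premium resources. By Lemma~\ref{lem:commit} and \eqref{eq:sep}, the following holds except with probability $o(1)$: for every $(c,W)$, all levels $g$ at which it is attempted for $I_g$ lie in one child of $W$. Since $R_g(e)\le1+q^3$, the exceptional event contributes $o(1)$ to \eqref{eq:value}.

Outside that event, \eqref{eq:prem} bounds the contribution of the remaining plans by
\begin{align}
\E_{c,W}\max_ix_{W_i}[A_{ci}]
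&\le\E_{c,W}\max_ix_W[A_{ci}]+\E_{c,W}\sum_{i=1}^r|x_{W_i}-x_W|\,[A_{ci}]\notag\\
&\le\bar x+\epsilon_q+r^2\,\E_{W,i}\,\E_\nu|x_{W_i}-x_W|,\label{eq:split}
\end{align}
where the functions $x_g$ are held fixed and $i$ is uniform in the last term. The second line applies Lemma~\ref{lem:share} to each $x_W$. It also uses $\E_cf[A_{ci}]\le r\E_\nu f$ for fixed $i$ and $f\ge0$, which follows from the definition of $\nu$.

It remains to bound the last term. Fix $e$, choose a uniform level, and let $W^d$ be the window of scale $d$ that contains it. The values $x_{W^D}(e),\dots,x_{W^0}(e)$ form a martingale in $[0,1]$. Its $D$ increments are orthogonal, so their second moments sum to at most $1$. By the Cauchy--Schwarz inequality, their expected absolute values average at most $D^{-1/2}$. The last term of \eqref{eq:split} is thus at most $r^2/\sqrt D$. Adding the two contributions gives
\[
\OPT\le1+\epsilon_q+r^2/\sqrt D+o(1).
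\]
Choosing $q$ large, then $D$ large, and then $B$ large completes the proof.
\end{proof}

\subsubsection*{General Choice Models.}
The same tools show that a restriction on the choice model is needed for any constant ratio. In a \emph{ranking-based} model, the customer draws a preference list from an explicitly given distribution. She buys the first offered resource on her list, if there is one. Appendix~\ref{app:choice} proves the following.

\begin{theorem}\label{thm:choice}
For every $\epsilon>0$, the problem with ranking-based choice under Bernoulli arrivals is NP-hard to approximate within $\epsilon$. This holds for a class of models in which the static assortment problem can be solved in polynomial time for every reward vector.
\end{theorem}

\section{Extension to General Arrivals}\label{sec:gen}
We now give one policy for both scenarios under general arrivals. Put $\alpha_{tj}^k=1$ in the accept-or-reject scenario and $\alpha_{tj}^k=v_{tj}^k/(v_{t0}^k+v_{tj}^k)$ in the BAM-based scenario.

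\subsubsection*{Fluid Relaxation.}
We use a slightly weaker form of the relaxation of \citet{hw}. A \emph{maximal sequence} of a set of slots is an inclusion-maximal interval in it. For intervals $I\subseteq J$, let $J\ominus I$ be the set of maximal sequences of $J\setminus I$. The variable $x_{tj}(J)$ represents the probability that $J$ is a maximal sequence of the available slots of $j$ at the start of period $t$. The variable $y_{tj}^k(J)$ represents the probability that, in addition, a request of type $k$ is served from $J$ in that period.
\begin{align}
\max_{x,y\ge0}\quad&\sum_{t,k,j,J}w_{tj}^ky_{tj}^k(J)\tag{LP}\label{lp}\\
\text{s.t.}\quad&y_{tj}^k(J)\le p_t^k\alpha_{tj}^kx_{tj}(J)\,\mathbf 1\{I_t^k\subseteq J\},\tag{Online}\label{online}\\
&x_{t+1,j}(J)=x_{tj}(J)-\sum_ky_{tj}^k(J)+\sum_k\ \sum_{J'\supseteq I_t^k:\,J\in J'\ominus I_t^k}y_{tj}^k(J'),\tag{Balance}\label{balance}\\
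&x_{1j}(J)=\mathbf 1\{J=[N]\},\tag{Boundary}\\
&\sum_{j,J}y_{tj}^k(J)\le p_t^k.\tag{Capacity}\label{capacity}
\end{align}
The probabilities induced by any online policy are feasible. In particular, \eqref{online} holds because the type is independent of the past and no assortment sells $j$ with probability above $\alpha_{tj}^k$. Hence the optimal value of \eqref{lp} is at least $\OPT$.

\subsubsection*{Algorithm Design.}
Fix an optimal solution $(x,y)$. Following \citet{hw}, each resource has a \emph{virtual status}, which is a subset of its available slots and is initially $[N]$. Consider a period $t$, and drop the index $t$. If a maximal sequence $J$ of the virtual status of $j$ contains $I^k$, put
\begin{equation}\label{eq:a}
a_{jk}=\frac{y_j^k(J)}{p^kx_j(J)}\le\alpha_j^k.
\end{equation}
Otherwise, put $a_{jk}=0$. We want each resource $j$ to draw an independent \emph{mark} $\kappa_j$, equal to $k$ with probability $p^ka_{jk}$ and to $0$ with the remaining probability. A resource with mark $k\ne0$ removes $I^k$ from its virtual status. A real sale of $j$ to type $k$ must imply $\kappa_j=k$.

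Let $\sigma_{jk}$ be the probability of selling $j$ given that type $k$ arrives. We choose these probabilities by solving
\begin{align}
\max_{\sigma\ge0}\quad&\sum_{j,k}p^kw_j^k\sigma_{jk}\tag{Period}\label{period}\\
\text{s.t.}\quad&\sum_i\sigma_{ik}\le1,\qquad\sigma_{jk}\le\alpha_j^k\Big(1-\sum_{i\ne j}\sigma_{ik}\Big)&&\forall j,k,\tag{Choice}\label{choice}\\
&\sum_{(j,k)\in A}p^k\sigma_{jk}\le1-\prod_j\Big(1-\sum_{k:(j,k)\in A}p^ka_{jk}\Big)&&\forall A\subseteq[M]\times[K].\tag{Coupling}\label{coupling}
\end{align}

\begin{algorithm}[ht]
\caption{Policy for Both Scenarios under General Arrivals}\label{alg}
\begin{algorithmic}[1]
\STATE Solve \eqref{lp}, and set every virtual status to $[N]$.
\FOR{each period $t$}
\STATE \textbf{Planning stage:} Compute $a$ from \eqref{eq:a}, and let $\sigma$ solve \eqref{period}.
\STATE \textbf{Sales stage:} If type $k$ arrives, sell each $j$ with probability $\sigma_{jk}$.
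\STATE \textbf{Update stage:} Draw the marks conditionally on the outcome of the sales stage. For each $j$ with $\kappa_j\ne0$, remove $I_t^{\kappa_j}$ from its virtual status.
\ENDFOR
\end{algorithmic}
\end{algorithm}

Algorithm~\ref{alg} states the policy. Appendix~\ref{app:gen} gives the sampling rules and proves the following.

\begin{proposition}\label{prop:impl}
Algorithm~\ref{alg} can be implemented as a feasible polynomial-time policy. At the start of each period $t$, the virtual statuses are independent across resources, and $J$ is a maximal sequence of the virtual status of $j$ with probability $x_{tj}(J)$.
\end{proposition}

\subsubsection*{Performance Analysis.}
Let $\Psi(z)=(1-e^{-\lambda z})/\lambda$. This function is concave and increasing, and $\Psi(z)\le z$. The next lemma lets us treat the types separately.

\begin{lemma}\label{lem:decouple}
Constraint \eqref{coupling} holds if, for every type $k$ and every $S\subseteq[M]$,
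\begin{equation}\label{eq:local}
\sum_{j\in S}\sigma_{jk}\le1-\prod_{j\in S}\big(1-\Psi(a_{jk})\big).
\end{equation}
\end{lemma}

\begin{proof}
The function $\eta\mapsto1-\prod_{j\in S}(1-\eta\Psi(a_{jk}))$ is concave on $[0,1]$ and vanishes at $0$. Comparing its values at $\lambda$ and $1$ shows that the right side of \eqref{eq:local} is at most $\Psi(\sum_{j\in S}a_{jk})$. Given $A$, let $z_k=\sum_{j:(j,k)\in A}a_{jk}$. Since $\sum_kp^k/\lambda\le1$, Jensen's inequality gives
\[
\sum_{(j,k)\in A}p^k\sigma_{jk}\le\sum_k\frac{p^k}\lambda\big(1-e^{-\lambda z_k}\big)\le1-\exp\Big(-\sum_kp^kz_k\Big).
\]
This is at most the right side of \eqref{coupling}, because $1-z\le e^{-z}$.
\end{proof}

Now fix a period and a type, and drop both indices. By Proposition~\ref{prop:impl} and \eqref{capacity}, the variables $a_j$ are independent, and their means $\bar a_j=\sum_Jy_j(J)/p$ sum to at most $1$. To prove a ratio $\gamma$, it suffices to find a vector $\sigma=\sigma(a)$ that satisfies \eqref{choice} and \eqref{eq:local} and has
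\begin{equation}\label{eq:goal}
\E\sum_jw_j\sigma_j\ge\gamma\sum_jw_j\bar a_j.
\end{equation}
Indeed, by Lemma~\ref{lem:decouple}, these vectors for all types together are feasible for \eqref{period}. Multiplying \eqref{eq:goal} by $p_t^k$ and summing shows that the policy earns at least $\gamma$ times the value of \eqref{lp}. The vectors are used only in the analysis and need not be computed.

\begin{theorem}\label{thm:argen}
In the accept-or-reject scenario under general arrivals, Algorithm~\ref{alg} has approximation ratio at least
\[
1-\exp\Big(-\frac{1-e^{-\lambda}}\lambda\Big)\ge1-e^{-(1-1/e)}>0.468.
\]
\end{theorem}

\begin{proof}
Order the resources by decreasing reward, and put $\phi=\Psi(1)$. Let $\sigma_j=\phi a_j\prod_{i<j}(1-\phi a_i)$. This is the probability that $j$ is the first success in independent trials with success probabilities $\phi a_i\le\Psi(a_i)$. Hence \eqref{choice} and \eqref{eq:local} hold. For every prefix $S$ of the order, independence and $\sum_j\bar a_j\le1$ give
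\[
\E\sum_{j\in S}\sigma_j=1-\prod_{j\in S}(1-\phi\bar a_j)\ge1-e^{-\phi\sum_{j\in S}\bar a_j}\ge(1-e^{-\phi})\sum_{j\in S}\bar a_j.
\]
The reward vector is a nonnegative combination of indicators of prefixes, so \eqref{eq:goal} holds with $\gamma=1-e^{-\phi}$.
\end{proof}

\begin{theorem}\label{thm:bamgen}
In the BAM-based scenario under general arrivals, Algorithm~\ref{alg} has approximation ratio at least $(\sqrt{5-4/e}-1)/2>0.439$. If $\lambda\le1/3$, it is a $1/2$-approximation.
\end{theorem}

By Theorem~\ref{thm:bam} with $p=1/3$, the second ratio is optimal. For the proof, let $\gamma$ be the claimed ratio, and put $\tau=\gamma(1+\gamma)$ and $b=\tau/(1-\tau)$. Thus $(\tau,b)=(1-1/e,\,e-1)$ in the first case and $(\tau,b)=(3/4,\,3)$ in the second. For $s\in[0,\tau]$, define
\[
u(s)=\frac s{1-s},\qquad\Gamma(s)=s\Big(\frac1\gamma-\frac b{b+\gamma u(s)}\Big).
\]
The following elementary facts are proved in Appendix~\ref{app:gen}.

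\begin{lemma}\label{lem:tech}
We have $\Gamma(0)=0$ and $\Gamma(\tau)=1$. For $s\in[0,\tau]$, we have $u(s)\le b\,\Gamma(s)$ and $s\le\Psi(\Gamma(s))$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:bamgen}]
\emph{A family of feasible vectors.}
Ignore resources with $\bar a_j=0$. Let $s_j$ be the least solution of $\Gamma(s_j)=a_j$ in $[0,\tau]$, and put $u_j=u(s_j)$. For $\theta\in[0,1]^M$, let $\xi_j$ be independent Bernoulli variables with means $\theta_j$, also independent of $a$. Put
\[
U=\sum_i\xi_iu_i,\qquad U_j=U-\xi_ju_j,\qquad\hat\sigma_j=\frac{\xi_ju_j}{1+U},\qquad\sigma_j=\E[\hat\sigma_j\mid a].
\]
Then $\hat\sigma_j=\xi_js_j(1-\sum_{i\ne j}\hat\sigma_i)$, and $s_j\le\Psi(a_j)\le a_j\le\alpha_j$ by Lemma~\ref{lem:tech}. So $\hat\sigma$ satisfies \eqref{choice}. It also satisfies \eqref{eq:local}, because
\[
\sum_{j\in S}\hat\sigma_j\le1-\frac1{1+\sum_{j\in S}u_j}\le1-\prod_{j\in S}\frac1{1+u_j}=1-\prod_{j\in S}(1-s_j).
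\]
Both constraints are linear, so $\sigma$ satisfies them too.

\emph{Choosing $\theta$.}
We have $\E\sigma_j=\theta_jG_j(\theta)$, where $G_j(\theta)=\E[u_j/(1+u_j+U_j)]$ is positive and continuous. By Brouwer's theorem, some $\theta$ satisfies $\theta_j=\min\{1,\gamma\bar a_j/G_j(\theta)\}$ for all $j$. For this $\theta$,
\begin{equation}\label{eq:fixed}
\E\sigma_j=\min\{G_j(\theta),\gamma\bar a_j\}.
\end{equation}
Using \eqref{eq:fixed} and the bound $u_i\le ba_i$ from Lemma~\ref{lem:tech}, we get
\begin{equation}\label{eq:moments}
\E\frac{U_j}{1+U_j}\le\E\frac U{1+U}=\sum_i\E\sigma_i\le\gamma,\qquad\E U_j\le b.
\end{equation}

\emph{Every resource reaches its target.}
For fixed $u>0$, the weighted harmonic mean $H(z,z')=(1/z+u/z')^{-1}$, extended by zero on the axes, is concave and nondecreasing on the nonnegative quadrant. Jensen's inequality and \eqref{eq:moments} give
\[
\E\frac{U_j}{1+u+U_j}=\E H\Big(\frac{U_j}{1+U_j},U_j\Big)\le H(\gamma,b)=\frac{\gamma b}{b+\gamma u}.
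\]
Since $U_j$ is independent of $a_j$, it follows that
\[
G_j(\theta)=\E\Big[s_j\Big(1-\frac{U_j}{1+u_j+U_j}\Big)\Big]\ge\E\Big[s_j\Big(1-\frac{\gamma b}{b+\gamma u_j}\Big)\Big]=\gamma\,\E\Gamma(s_j)=\gamma\bar a_j.
\]
By \eqref{eq:fixed}, $\E\sigma_j=\gamma\bar a_j$ for every $j$, which proves \eqref{eq:goal}.
\end{proof}

\begin{remark}
If a period has a single type, Lemma~\ref{lem:decouple} holds with $\Psi(z)=z$, because $p(1-\prod_j(1-a_j))\le1-\prod_j(1-pa_j)$. The same proofs then give $1-1/e$ and $1/2$. Algorithm~\ref{alg} therefore also attains the known ratios under Bernoulli arrivals, which Theorems~\ref{thm:ar} and~\ref{thm:bam} show to be optimal.
\end{remark}

\section{Conclusion}
We have determined the approximability of revenue management with consecutive stays under Bernoulli arrivals, and in the BAM-based scenario also under general arrivals with $\lambda\le1/3$. Three questions remain. First, we could not remove the condition $\lambda\le1/3$. An analysis that passes through \eqref{eq:local} cannot exceed $1-e^{-(1-1/e)}$ when $\lambda=1$, so a proof of $1/2$ for Algorithm~\ref{alg} would have to treat the types jointly. Second, the optimal accept-or-reject ratio under general arrivals lies between $0.468$ and $1-1/e$, and we know it only in the limit $\lambda\to0$. Third, our reductions do not narrow the gap for the offline accept-or-reject problem.

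\appendix
\section{Omitted Proofs in Section~\ref{sec:bam}}\label{app:choice}
\begin{proof}[Proof of Theorem~\ref{thm:choice}]
\emph{Construction of the instance.}
We reduce from Lemma~\ref{lem:chan}. Take $n=q$, $\ell_g=g$, and $p=B^{-1/2}$. The resources are the triples $(y,b,s)$, where $(y,b)$ is a literal and $s\in\Z_r$. A tag is a pair $(c,z)$, where $z$ assigns an element $z_y\in\Z_r$ to each variable of $c$. Its probability is $\mu(c)r^{-q}$. At level $g$, this tag defines $r$ disjoint groups of $q$ resources,
\[
S_i=\{(y,\,b+g,\,z_y+i):(y,b)\in A_{ci}\},\qquad i\in[r].
\]
A resource in $S_i$ pays $q^i$ units. Fix an order of these resources that lists $S_1,\dots,S_r$ in turn. For each $i$ and each $j\in S_i$, with probability $q^{-i-1}$ the customer's list is $S_1\cup\dots\cup S_{i-1}$ in this order, followed by $j$. With the remaining probability, her list is empty.

Suppose that the first resource of an assortment $S$ in this order lies in $S_i$. Customers with a larger index buy that resource. Customers with index $i$ buy their own $j$ if it is offered, and the others buy nothing. Once the first resource is fixed, revenue is therefore additive for every reward vector, so the static problem is solved by enumerating that resource. With our rewards, the revenue lies between $|S\cap S_i|/q$ and $|S\cap S_i|/q+2/q$ units.

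\emph{YES case.}
If $\chi$ satisfies $c$ through $A_{ci}$, offer the available part of $S_i$. Resource $(y,b,s)$ is then used only at the level $g\equiv b-\chi(y)$. Hence all of $S_i$ is available unless an earlier request for the same block has arrived, and $\OPT\ge1-1/q-o(1)$.

\emph{NO case.}
A period is an attempt on $j$ if its plan contains $j$ and no resource of an earlier group than that of $j$. We may take $\beta=pq^{-r-1}$. By Lemma~\ref{lem:commit}, the sets $P_g$ of resources attempted for $I_g$ are disjoint except with probability $o(1)$. Fix disjoint sets, and let $x_g(y,b)$ be the fraction of $s\in\Z_r$ with $(y,b+g,s)\in P_g$.

For fixed $g,c,i$ and uniform $z$, the quantity $|P_g\cap S_i|/q$ is an average of $q$ independent indicators, and its mean is $x_g[A_{ci}]$. Hoeffding's maximal inequality gives
\[
\E_z\max_i|P_g\cap S_i|/q\le\max_ix_g[A_{ci}]+\sqrt{\ln r/(2q)}.
\]
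The last term is at most $\epsilon_q$. Let $\nu$ be the distribution on literals from Section~\ref{sec:bam}. Disjointness gives $\sum_g\E_\nu x_g\le1$. Lemma~\ref{lem:share} and \eqref{eq:value} now give $\OPT\le3/q+2\epsilon_q+o(1)$. Taking $q$ large proves the theorem.
\end{proof}

\section{Omitted Proofs in Section~\ref{sec:gen}}\label{app:gen}
\begin{proof}[Proof of Proposition~\ref{prop:impl}]
\emph{Planning.}
The right side of \eqref{coupling} is the probability that $(j,\kappa_j)\in A$ for some $j$, when the marks are independent. It is a monotone submodular function of $A$ that vanishes at $\emptyset$. The constraints can thus be separated by submodular minimization, and \eqref{period} can be solved in polynomial time \citep{gls}.

\emph{Sales.}
Constraint \eqref{coupling} for singletons gives $\sigma_{jk}\le a_{jk}$, so only virtually available resources have positive sales. Fix the type. In the accept-or-reject scenario, or if $v_0=0$, assign or offer $j$ alone with probability $\sigma_j$. Otherwise we use the nested assortments that are standard for sales-based programs \citep{grs}. Put $\sigma_0=1-\sum_{j\ge1}\sigma_j$ and $\rho_j=\sigma_j/v_j$. Number the resources with positive sales $1,\dots,m$ by decreasing $\rho_j$, and put $\rho_{m+1}=0$. Constraint \eqref{choice} gives $\rho_0\ge\rho_1$. For $0\le i\le m$, offer $[i]$ with probability $(\rho_i-\rho_{i+1})(v_0+\dots+v_i)$. These probabilities sum to one, and $j$ is sold with probability $v_j\rho_j=\sigma_j$.

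\emph{Updates.}
The vector $(p^k\sigma_{jk})$ lies in the polymatroid defined by \eqref{coupling}. By the greedy description of its vertices \citep{edmonds}, each vertex comes from an ordered list of some pairs $(j,k)$. Its coordinates are the probabilities of being the \emph{winner}, that is, the first listed pair with $\kappa_j=k$. In polynomial time, we can write $(p^k\sigma_{jk})$ as a convex combination of such vertices \citep{gls,afhhm}.

Consider drawing a list from this combination and drawing the marks independently. The winner, or its absence, has the same law as the real sale, or its absence. The policy draws the list and the marks conditionally on the winner being equal to the real outcome. Given a list, this event restricts each mark separately, so the conditional law is easy to compute and to sample. Given the history before the period, the marks then have the desired product law. A sale of $j$ to type $k$ implies $\kappa_j=k$.

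\emph{Induction.}
The last implication keeps each virtual status inside the set of available slots, so the policy is feasible. Given the past, the marks are independent, and the law of $\kappa_j$ depends only on the virtual status of $j$. Independence across resources is therefore preserved. Finally, by \eqref{eq:a}, the probability that $J$ is a maximal sequence of the virtual status of $j$ and loses $I_t^k$ in period $t$ is $y_{tj}^k(J)$. Constraint \eqref{balance} then gives the claimed marginals in period $t+1$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:tech}]
Write $u=u(s)\in[0,b]$. Clearly $\Gamma(0)=0$, and $\Gamma(\tau)=\tau(1/\gamma-1/(1+\gamma))=1$. For $s>0$,
\[
\frac{\Gamma(s)}u=\frac{(1-\gamma)b+\gamma u}{1+u}\cdot\frac1{\gamma(b+\gamma u)}.
\]
Both factors are decreasing in $u$, since $\gamma<(1-\gamma)b$. The product equals $1/b$ at $u=b$, so $u\le b\,\Gamma(s)$.

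It remains to show that $\Psi^{-1}(s)\le\Gamma(s)$. Since $\Psi$ decreases in $\lambda$, it suffices to consider $\lambda=1/3$ for $\gamma=1/2$, and $\lambda=1$ for the other value of $\gamma$. In the former case, the inequality $-\ln(1-z)\le z+z^2/(2-2z)$ gives
\[
\Psi^{-1}(s)=-3\ln(1-s/3)\le s+\frac{s^2}{6-2s}\le s+\frac{s^2}{6-5s}=\Gamma(s).
\]
In the latter case, $\Psi^{-1}(s)/s=(1+1/u)\ln(1+u)$, and $b/\gamma\ge2$. Hence
\[
\frac{d}{du}\frac{\Psi^{-1}(s)}s=\int_0^1\frac{z\,dz}{1+uz}\ge\frac1{2+2u}\ge\frac1{b/\gamma+2u}\ge\frac{\gamma b}{(b+\gamma u)^2}=\frac d{du}\frac{\Gamma(s)}s.
\]
Both $\Psi^{-1}(s)/s$ and $\Gamma(s)/s$ equal $1/\tau$ at $u=b$. Thus $\Psi^{-1}(s)\le\Gamma(s)$ on $[0,\tau]$.
\end{proof}

\end{document}
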